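\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mbf}[1]{\boldsymbol{#1}}
\newcommand{\bra}[2]{\langle #1,#2\rangle}
\newcommand{\X}{\mbf{X}}
\newcommand{\x}{\mbf{x}}
\newcommand{\f}{\mbf{f}}
\newcommand{\ph}{\mbf{\phi}}
\newcommand{\hph}{\widehat{\mbf{\phi}}}

\begin{document}

\title[A short proof of almost sure growth]{A short proof of almost sure growth for supercritical multi-type continuous-state branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

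\begin{abstract}
\citet{kpr} proved that a supercritical irreducible multi-type continuous-state branching process, discounted at the rate of its lead eigenvalue, converges almost surely to a random multiple of the Perron eigenvector. Their argument combines a stochastic differential equation, a truncation of the jumps and a spine decomposition. We give a one-page proof, under the same hypotheses, by applying Doob's maximal inequality to the Laplace transform. The $x\log x$ condition plays no part in it. Separately, we obtain from the Laplace transform the two companion results: the $x\log x$ criterion and the convergence of the type proportions.
\end{abstract}

\maketitle

\section{Introduction}

Fix a set of types $E=\{1,\dots,d\}$. We write $x_i$ or $x(i)$ for the coordinates of $\x\in\R^d$, $\mbf{e}_1,\dots,\mbf{e}_d$ for the standard basis and $\mbf{1}$ for its sum. Inequalities between vectors are read coordinatewise. A branching mechanism is a function $\psi:\R_+^d\to\R^d$ of the form
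\[
\psi_i(\mbf{u})=-\bra{\mbf{u}}{\mbf{B}\mbf{e}_i}+c_iu_i^2+\int_{\R_+^d}\big(\e^{-\bra{\mbf{u}}{\mbf{z}}}-1+\bra{\mbf{u}}{\mbf{z}}\big)\mu_i(\ud\mbf{z}),\qquad i\in E,
\]
where $c_i\ge0$, $\mbf{B}$ is a real $d\times d$ matrix, and the measures $\mu_i$ on $\R_+^d\setminus\{\mbf{0}\}$ satisfy
\begin{equation}\label{moment}
\int(\|\mbf{z}\|\wedge\|\mbf{z}\|^2)\,\mu_i(\ud\mbf{z})<\infty,\qquad \int z_j\,\mu_i(\ud\mbf{z})\le B_{ji}\quad\text{for }j\ne i.
\end{equation}
The associated multi-type continuous-state branching process (MCSBP) is the c\`adl\`ag Markov process $(\X_t,t\ge0)$ on $\R_+^d$, with laws $\p_{\x}$ and natural filtration $(\mathcal{F}_t)$, for which
\begin{equation}\label{laplace}
\E_{\x}\big[\e^{-\bra{\f}{\X_t}}\big]=\e^{-\bra{\mbf{v}(t,\f)}{\x}},\qquad \x,\f\in\R_+^d,\ t\ge0.
\end{equation}
Here $\mbf{v}$ is the unique non-negative solution of $\partial_t\mbf{v}=-\psi(\mbf{v})$ with $\mbf{v}(0,\f)=\f$; see \citet[Theorem 2.7]{dfs}. The first moments are finite and, by \citet[Lemma 3.4]{blp},
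\begin{equation}\label{mean}
\E_{\x}[\bra{\f}{\X_t}]=\bra{\mbf{M}(t)\f}{\x},\qquad\text{where }\mbf{M}(t)=\e^{t\mbf{B}^T}.
\end{equation}
Take $\x=\mbf{e}_i$ in these two formulas. Jensen's inequality and differentiation of the Laplace transform at the origin give, for each fixed $t$,
\begin{equation}\label{linear}
\mbf{v}(t,\f)\le\mbf{M}(t)\f\qquad\text{and}\qquad \mbf{v}(t,\f)=\mbf{M}(t)\f+o(\|\f\|)\quad\text{as }\f\to\mbf{0}.
\end{equation}

We assume throughout that the process is irreducible, meaning that some $\mbf{M}(t_0)$ has only positive entries. The Perron--Frobenius theorem \citep[see][Appendix A]{bp} then provides $\lambda_1\in\R$ and vectors $\ph,\hph$ with positive coordinates, scaled so that $\bra{\ph}{\mbf{1}}=\bra{\ph}{\hph}=1$, such that
\begin{equation}\label{pf}
\mbf{B}^T\ph=\lambda_1\ph,\qquad \mbf{B}\hph=\lambda_1\hph,\qquad \lim_{t\to\infty}\e^{-\lambda_1t}M(t)_{ik}=\phi_i\widehat\phi_k,\quad i,k\in E.
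\end{equation}
By \eqref{mean} and the Markov property,
\[
W_t:=\e^{-\lambda_1t}\bra{\ph}{\X_t},\qquad t\ge0,
\]
is a non-negative martingale, so it has a finite almost sure limit $W_\infty$.

The three theorems below concern the supercritical case $\lambda_1>0$. They are Theorems 1.3, 1.4 and 1.5 of \citet{kpr}; our contribution lies in the proofs. The first decides whether $W_\infty$ is degenerate, in terms of the $x\log x$ condition
\begin{equation}\label{xlogx}
\sum_{i\in E}\int_{\bra{\mbf{1}}{\mbf{z}}\ge1}\bra{\mbf{1}}{\mbf{z}}\ln\bra{\mbf{1}}{\mbf{z}}\,\mu_i(\ud\mbf{z})<\infty.
\end{equation}

\begin{theorem}\label{criterion}
Let $\lambda_1>0$ and $\x\in\R_+^d$.
\begin{enumerate}
\item Under \eqref{xlogx}, $W_t\to W_\infty$ in $\mathbb{L}^1(\p_{\x})$.
\item If \eqref{xlogx} fails, then $\p_{\x}(W_\infty=0)=1$.
\end{enumerate}
\end{theorem}

The main theorem is the strong law of large numbers.

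\begin{theorem}\label{main}
Let $\lambda_1>0$ and $\x\in\R_+^d$. Then
\[
\lim_{t\to\infty}\e^{-\lambda_1t}\X_t=W_\infty\hph,\qquad\p_{\x}\text{-a.s.}
\]
\end{theorem}

For populations of discrete individuals, this law is due to \citet{ks} and, in continuous time, to \citet{athreya}. Conceptual proofs were given by \citet{klpp} and \citet{gb}. For MCSBPs, \citet{kpr} distinguish two cases. When \eqref{xlogx} fails, they appeal to Theorem \ref{criterion}(2), which they obtain from a spine decomposition. When it holds, they represent $\X$ by a stochastic differential equation and split the noise into a Brownian part, small jumps and large jumps. Each part is estimated along a lattice and again between lattice points, and the mesh is finally sent to zero. \citet{bpp} follow the same steps in the presence of immigration. \citet{py} extend the stochastic integral approach to non-local superprocesses with a moment of order $p>1$.

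Our proof rests on the fact that a non-negative population has exponentially small \emph{lower} tails, however heavy its upper tails may be. The required bound can be read off \eqref{laplace}, and it holds uniformly over a unit time interval. No upper tail estimate is needed, because $W_t$ already controls a positive combination of the types. As a result there is no case distinction, spine, stochastic calculus, truncation or refinement of the mesh.

\begin{remark}
Several ingredients are borrowed. Deducing upper bounds from lower bounds by means of $W_t$ is a classical device; see \citet{athreya} and \citet{ah}. So is looking back $m$ units of time and letting $m\to\infty$ last. \citet{kpr} do this too, and they also interpolate between lattice times by a conditional mean, as we do. Our tail estimate is the usual maximal form of the Chernoff bound. The simplification consists in noticing that this single estimate suffices.
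\end{remark}

The last result describes the proportions of the types. By extinction we mean the event $\{\X_t\to\mbf{0}\}$.

\begin{theorem}\label{ratio}
Let $\lambda_1>0$ and $\x\in\R_+^d\setminus\{\mbf{0}\}$. Then, $\p_{\x}$-a.s.\ on non-extinction,
\[
\lim_{t\to\infty}\frac{\X_t}{\bra{\mbf{1}}{\X_t}}=\frac{\hph}{\bra{\mbf{1}}{\hph}}.
\]
\end{theorem}

\citet{kpr} state this as a corollary of the strong law, and on $\{W_\infty>0\}$ it is immediate. That event is null when \eqref{xlogx} fails, so we include an argument which covers both cases.

Section \ref{sec:criterion} derives Theorem \ref{criterion} from the equation for $\mbf{v}$. Section \ref{sec:main} contains the whole proof of Theorem \ref{main}. It uses only \eqref{laplace}--\eqref{pf} and can be read first. Section \ref{sec:ratio} obtains Theorem \ref{ratio} by changing the normalisation in that proof.

\section{The log-Laplace equation}\label{sec:criterion}

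We take the classical analytic route to the $x\log x$ criterion; compare \citet{grey} for one type and \citet{rsz} for superprocesses with local branching. Put $g(y)=\e^{-y}-1+y$ and
\[
H(\mbf{u}):=\sum_{i\in E}\widehat\phi_i\Big(c_iu_i^2+\int g(\bra{\mbf{u}}{\mbf{z}})\,\mu_i(\ud\mbf{z})\Big),\qquad\mbf{u}\in\R_+^d.
\]
On $\R_+$, the function $g$ increases and lies between two positive multiples of $y\wedge y^2$. Hence $H$ is non-negative and non-decreasing. By \eqref{moment} and dominated convergence, it is continuous and $H(\mbf{u})=o(\|\mbf{u}\|)$ as $\mbf{u}\to\mbf{0}$. Since $\mbf{B}\hph=\lambda_1\hph$, the equation for $\mbf{v}$ yields
\begin{equation}\label{ode}
\partial_t\bra{\hph}{\mbf{v}(t,\f)}=\lambda_1\bra{\hph}{\mbf{v}(t,\f)}-H(\mbf{v}(t,\f)).
\end{equation}

\begin{lemma}\label{test}
For $\theta>0$, let
\[
I(\theta):=\int_0^\infty\e^{\lambda_1s}H(\theta\e^{-\lambda_1s}\ph)\,\ud s=\frac{\theta}{\lambda_1}\int_0^\theta\frac{H(r\ph)}{r^2}\,\ud r.
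\]
If \eqref{xlogx} holds, then $I(\theta)=o(\theta)$ as $\theta\downarrow0$. Otherwise $I(\theta)=\infty$ for all $\theta>0$.
\end{lemma}

\begin{proof}
We must check that $\int_0^1r^{-2}H(r\ph)\,\ud r$ is finite exactly when \eqref{xlogx} holds. The quadratic terms of $H$ contribute a finite amount. For the others, put $y=\bra{\ph}{\mbf{z}}$ and note that
\[
\int_0^1\frac{(ry)\wedge(ry)^2}{r^2}\,\ud r=\begin{cases}y^2,&y\le1,\\ y+y\ln y,&y>1.\end{cases}
\]
As $\bra{\ph}{\mbf{z}}$, $\bra{\mbf{1}}{\mbf{z}}$ and $\|\mbf{z}\|$ are comparable on $\R_+^d$, Tonelli's theorem and \eqref{moment} finish the proof.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

Set $\mbf{w}_t(\theta)=\mbf{v}(t,\theta\e^{-\lambda_1t}\ph)$. Then $\E_{\x}[\e^{-\theta W_t}]=\e^{-\bra{\mbf{w}_t(\theta)}{\x}}$, and $\mbf{w}_t(\theta)\le\theta\ph$ by \eqref{linear}. By bounded convergence, $\mbf{w}_t(\theta)$ has a limit $\mbf{w}(\theta)\le\theta\ph$ as $t\to\infty$, and $\E_{\x}[\e^{-\theta W_\infty}]=\e^{-\bra{\mbf{w}(\theta)}{\x}}$ for all $\x$. Differentiating at $\theta=0$ gives $\E_{\x}[W_\infty]=\bra{\mbf{h}}{\x}$, where $\mbf{h}=\lim_{\theta\downarrow0}\mbf{w}(\theta)/\theta\le\ph$. The Markov property implies $\mbf{h}=\e^{-\lambda_1t}\mbf{M}(t)\mbf{h}$ for every $t$, so $\mbf{h}$ is a multiple of $\ph$ by \eqref{pf}. Thus, for some $a\in[0,1]$,
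\[
\lim_{\theta\downarrow0}\mbf{w}(\theta)/\theta=a\ph\qquad\text{and}\qquad\E_{\x}[W_\infty]=a\bra{\ph}{\x},\quad\x\in\R_+^d.
\]
Next, variation of constants in \eqref{ode}, with $\f=\theta\e^{-\lambda_1t}\ph$, gives
\begin{equation}\label{defect}
\theta-\bra{\hph}{\mbf{w}_t(\theta)}=\int_0^t\e^{\lambda_1s}H\big(\mbf{w}_{t-s}(\theta\e^{-\lambda_1s})\big)\,\ud s.
\end{equation}

(1) The right-hand side of \eqref{defect} is at most $I(\theta)$. Under \eqref{xlogx} we therefore have $\theta-\bra{\hph}{\mbf{w}(\theta)}=o(\theta)$, which means that $a=1$. Hence $\E_{\x}[W_\infty]=\E_{\x}[W_t]$, and Scheff\'e's lemma gives convergence in $\mathbb{L}^1(\p_{\x})$.

(2) Suppose that $a>0$, and choose $\theta>0$ such that $\mbf{w}(r)\ge ar\ph/2$ for $r\le\theta$. Fatou's lemma, applied to \eqref{defect} as $t\to\infty$, shows that
\[
\theta\ge\int_0^\infty\e^{\lambda_1s}H\big(\mbf{w}(\theta\e^{-\lambda_1s})\big)\,\ud s\ge I(a\theta/2).
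\]
By Lemma \ref{test}, \eqref{xlogx} holds. So if \eqref{xlogx} fails, then $a=0$ and $W_\infty=0$ almost surely.\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{sec:main}

For $t>0$, write $n=\lceil t\rceil$ and consider the discounted conditional mean of $\X_n$ given $\mathcal{F}_t$,
\[
\mbf{Z}_t:=\e^{-\lambda_1n}\e^{(n-t)\mbf{B}}\X_t.
\]
By \eqref{pf}, $\bra{\ph}{\mbf{Z}_t}=W_t$. We bound each coordinate of $\mbf{Z}_t$ from below, and this identity does the rest.

\subsection{A lower bound for each type}

\begin{lemma}\label{lower}
For every $k\in E$, we have $\liminf_{t\to\infty}Z_t(k)\ge W_\infty\widehat\phi_k$, $\p_{\x}$-a.s.
\end{lemma}

\begin{proof}
Fix an integer $m\ge1$. For integers $n\ge m$, put $\f_n=\mbf{e}_k/n$. By \eqref{laplace} and the Markov property, $\e^{-\bra{\mbf{v}(n-t,\f_n)}{\X_t}}=\E_{\x}[\e^{-\bra{\f_n}{\X_n}}\,|\,\mathcal{F}_t]$ for $t\le n$. Consequently
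\[
L^{(n)}_t:=\exp\big\{\bra{\mbf{v}(m,\f_n)}{\X_{n-m}}-\bra{\mbf{v}(n-t,\f_n)}{\X_t}\big\},\qquad t\in[n-m,n],
\]
is a positive right-continuous martingale started from $1$. Doob's maximal inequality gives $\p_{\x}(\sup_tL^{(n)}_t>\e^n)\le\e^{-n}$. By \eqref{linear} and the Borel--Cantelli lemma, almost surely, for all large $n$ and all $t\in(n-1,n]$,
\begin{equation}\label{key}
\bra{\mbf{M}(n-t)\f_n}{\X_t}\ge\bra{\mbf{v}(n-t,\f_n)}{\X_t}\ge\bra{\mbf{v}(m,\f_n)}{\X_{n-m}}-n.
\end{equation}
Multiplying by $n\e^{-\lambda_1n}$ turns the left-hand side into $Z_t(k)$. Since $\X_{n-m}\ge\mbf{0}$, we get
\[
Z_t(k)\ge W_{n-m}\,\min_{i\in E}\frac{n\,v_i(m,\f_n)}{\e^{\lambda_1m}\phi_i}-n^2\e^{-\lambda_1n}.
\]
Now $\lambda_1>0$, and $n\,v_i(m,\f_n)\to M(m)_{ik}$ by \eqref{linear}. Therefore
\[
\liminf_{t\to\infty}Z_t(k)\ge W_\infty\min_{i\in E}\frac{M(m)_{ik}}{\e^{\lambda_1m}\phi_i},\qquad\p_{\x}\text{-a.s.}
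\]
As $m\to\infty$ through the integers, the minimum tends to $\widehat\phi_k$ by \eqref{pf}.
\end{proof}

\subsection{From the lower bound to convergence}\label{sec:conclude}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\phi_kZ_t(k)=W_t-\sum_{j\ne k}\phi_jZ_t(j)$. Lemma \ref{lower} and $\bra{\ph}{\hph}=1$ then give, almost surely,
\[
\limsup_{t\to\infty}\phi_kZ_t(k)\le W_\infty-\sum_{j\ne k}\phi_j\widehat\phi_jW_\infty=\phi_k\widehat\phi_kW_\infty,\qquad k\in E.
\]
Hence $\mbf{Z}_t\to W_\infty\hph$. Finally, since $\mbf{B}\hph=\lambda_1\hph$,
\[
\e^{-\lambda_1t}\X_t-W_\infty\hph=\e^{(n-t)(\lambda_1\mbf{I}-\mbf{B})}\big(\mbf{Z}_t-W_\infty\hph\big),
\]
where $\mbf{I}$ is the identity matrix. The matrix exponential stays bounded because $0\le n-t<1$, so the right-hand side tends to $\mbf{0}$.
\end{proof}

\section{Proof of Theorem \ref{ratio}}\label{sec:ratio}

We replace $\e^{-\lambda_1t}$ by a normalisation $\rho(t)$ obtained by running the log-Laplace equation backwards. This is the method of \citet{seneta} and \citet{heyde}. It was adapted to continuous states by \citet{grey}, to several types by \citet{hoppe} and to superprocesses by \citet{rsz}.

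\begin{lemma}\label{backward}
There is a continuous function $\mbf{u}:\R_+\to(0,\infty)^d$ with $\mbf{v}(s,\mbf{u}(t+s))=\mbf{u}(t)$ for all $s,t\ge0$, such that $\rho:=\bra{\hph}{\mbf{u}}$ satisfies, as $t\to\infty$,
\[
\rho(t)=O(\e^{-\lambda_1t/2}),\qquad\frac{\rho(t+s)}{\rho(t)}\to\e^{-\lambda_1s}\ \text{ locally uniformly in }s,\qquad\frac{\mbf{u}(t)}{\rho(t)}\to\ph.
\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $H(\f)\le\frac12\lambda_1\bra{\hph}{\f}$ whenever $\f\ge\mbf{0}$ and $\bra{\hph}{\f}\le\delta$. Let $0<\epsilon<\delta$. By \eqref{ode}, the function $\ln\bra{\hph}{\mbf{v}(t,\epsilon\ph)}$ has derivative in $[\lambda_1/2,\lambda_1]$ until the time $T_\epsilon$ at which it reaches $\ln\delta$. In particular $T_\epsilon$ is finite and tends to infinity as $\epsilon\downarrow0$. On $[0,T_\epsilon]$, the function $\mbf{u}_\epsilon(t)=\mbf{v}(T_\epsilon-t,\epsilon\ph)$ satisfies
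\[
\mbf{u}_\epsilon'=\psi(\mbf{u}_\epsilon),\qquad\mbf{v}(s,\mbf{u}_\epsilon(t+s))=\mbf{u}_\epsilon(t),\qquad\delta\e^{-\lambda_1t}\le\bra{\hph}{\mbf{u}_\epsilon(t)}\le\delta\e^{-\lambda_1t/2}.
\]
These functions and their derivatives are uniformly bounded. By the Arzel\`a--Ascoli theorem they converge locally uniformly, along some sequence $\epsilon\downarrow0$, to a function $\mbf{u}$ on $\R_+$ with the same three properties. This gives the bound on $\rho$. It also gives $(\ln\rho)'=-\lambda_1+H(\mbf{u})/\rho\to-\lambda_1$, and hence the limit of $\rho(t+s)/\rho(t)$.

For fixed $s$, \eqref{linear} now shows that
\[
\frac{\mbf{u}(t)}{\rho(t)}=\e^{-\lambda_1s}\mbf{M}(s)\frac{\mbf{u}(t+s)}{\rho(t+s)}+o(1),\qquad t\to\infty.
\]
By \eqref{pf}, $\e^{-\lambda_1s}\mbf{M}(s)\mbf{y}\to\ph$ as $s\to\infty$, uniformly over $\mbf{y}\ge\mbf{0}$ with $\bra{\hph}{\mbf{y}}=1$. Therefore $\mbf{u}(t)/\rho(t)\to\ph$. All coordinates of $\mbf{u}$ are thus eventually positive, and a shift of time makes them positive throughout.
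\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
For each $s\ge0$, the process $(\e^{-\bra{\mbf{u}(t+s)}{\X_t}},t\ge0)$ is a bounded martingale by \eqref{laplace}. Moreover $u_i(t+s)\sim\e^{-\lambda_1s}\rho(t)\phi_i$ as $t\to\infty$. Hence $V_t:=\rho(t)\bra{\ph}{\X_t}$ has an almost sure limit $V_\infty\in[0,\infty]$, and
\[
\E_{\x}\big[\exp\{-\e^{-\lambda_1s}V_\infty\}\big]=\e^{-\bra{\mbf{u}(s)}{\x}},\qquad\x\in\R_+^d.
\]
Letting $s\to\infty$ shows that $V_\infty<\infty$ almost surely. The event $\{V_t\to0\}$ is invariant under time shifts, so the Markov property and the case $s=0$ give
\[
\p_{\x}(V_\infty=0\,|\,\mathcal{F}_t)=\p_{\X_t}(V_\infty=0)\le\e^{-\bra{\mbf{u}(0)}{\X_t}}.
\]
On $\{V_\infty=0\}$, the left-hand side tends almost surely to $1$ along rational times, by L\'evy's zero--one law. By right-continuity, $\X_t\to\mbf{0}$ there. Thus $0<V_\infty<\infty$ almost surely on non-extinction.

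Now put $\widetilde{\mbf{Z}}_t=\rho(n)\e^{(n-t)\mbf{B}}\X_t$, with $n=\lceil t\rceil$. Lemma \ref{backward} shows that $\bra{\ph}{\widetilde{\mbf{Z}}_t}\to V_\infty$. Multiplying \eqref{key} by $n\rho(n)$ gives, almost surely for all large $t$,
\[
\widetilde Z_t(k)\ge V_{n-m}\,\frac{\rho(n)}{\rho(n-m)}\,\min_{i\in E}\frac{n\,v_i(m,\f_n)}{\phi_i}-n^2\rho(n).
\]
Letting $t\to\infty$ and then $m\to\infty$, we obtain $\liminf_{t\to\infty}\widetilde Z_t(k)\ge V_\infty\widehat\phi_k$ for every $k$. The two steps of Section \ref{sec:conclude} give first $\widetilde{\mbf{Z}}_t\to V_\infty\hph$ and then
\[
\rho(n)\e^{\lambda_1(n-t)}\X_t=\e^{(n-t)(\lambda_1\mbf{I}-\mbf{B})}\widetilde{\mbf{Z}}_t\longrightarrow V_\infty\hph,\qquad\p_{\x}\text{-a.s.}
\]
On $\{V_\infty>0\}$, dividing by the sum of the coordinates proves the theorem.
\end{proof}

\end{document}
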